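\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bu}{\overline{u}}
\newcommand{\bH}{\overline{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\title[Sharp conditions for the homogenization of fronts]
{Sharp conditions for the stochastic homogenization\\ of fronts with sign-changing velocity}
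\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider fronts in $\R^n$ driven by a stationary ergodic normal velocity which may vanish and change sign. In a stationary component of the set where the velocity is nonzero, we prove that the level-set equation homogenizes locally uniformly, with a nondegenerate effective Hamiltonian, if and only if the travel time grows at most linearly. A weaker growth condition gives convergence in mean and identifies the weak-$\star$ limit. In terms of the time needed to connect nearby points, the optimal integrability conditions for the two conclusions are the Lorentz conditions $L^{n,1}$ and $L^{n-1,1}$. The geometric hypotheses of Ciomaga, Souganidis and Tran are not needed for these results, and our counterexamples show that they are not sufficient.
\end{abstract}

\maketitle

{\bf Keywords:} stochastic homogenization, non-coercive Hamilton-Jacobi equations, front propagation, shape theorems, Lorentz spaces.
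\smallskip

{\bf AMS Classification:} 35B27, 35F21, 49L25, 60K35.

\section{Introduction}

This paper concerns the limit, as $\eps\to0$, of the viscosity solutions of
\begin{equation}\label{eq:HJ}
\begin{cases}
u^\eps_t+a\left(\frac x\eps,\omega\right)|Du^\eps|=0&\text{in }\R^n\times(0,\infty),\\
u^\eps=u_0&\text{on }\R^n\times\{0\}.
\end{cases}
\end{equation}
Here $n\ge2$, $u_0$ is uniformly continuous, and $a$ is a bounded, Lipschitz, stationary ergodic field. The level sets of $u^\eps$ move with normal velocity $a(x/\eps,\omega)$. They cannot cross the zero set of this velocity, so each connected component $U_i$ of $\{a\neq0\}$ is expected to have its own effective equation
\begin{equation}\label{eq:eff}
\bu_{i,t}+\bH_i(D\bu_i)=0\ \text{ in }\R^n\times(0,\infty),\qquad \bu_i(\cdot,0)=u_0 .
\end{equation}

If $\inf a>0$, homogenization follows from the theorems of Souganidis \cite{S} and Rezakhanlou and Tarver \cite{RT}. Periodic velocities of variable sign were treated by Cardaliaguet, Lions and Souganidis \cite{CLS}. The random problem was taken up by Ciomaga, Souganidis and Tran \cite{CST}, who used the metric approach of Armstrong and Souganidis \cite{AS}. They assume that the components are stationary, that the sets $U_i^\delta=U_i\cap\{|a|>\delta\}$ are connected, and that the gaps of $U_i^\delta$ along rays are sublinear. Their main theorem asserts that $u^\eps\to\bu_i$ locally uniformly on $\eps U_i^\delta$, and that
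\begin{equation}\label{eq:weak}
u^\eps\stackrel{*}{\rightharpoonup}\theta_0u_0+\sum_{i\in I}\theta_i\bu_i ,
\end{equation}
where the $\theta_i$ are the volume fractions. All our references to \cite{CST} are to its arXiv version.

These hypotheses do not control the length of paths inside $U_i$. The argument of \cite{CST} works with subsolutions which are required to be Lipschitz on $U_i^\delta$ for the Euclidean distance, and the travel time need not have this property. We show that both conclusions can fail under the hypotheses of \cite{CST}, and we find the conditions which should replace them.

The uniform convergence, with an effective Hamiltonian which vanishes only at the origin, is \emph{equivalent} to the linear growth of the travel time from a single point (Theorem \ref{thm:iff}). No moment, mixing or further connectivity assumption is involved. For \eqref{eq:weak}, and for a strong convergence which implies it, linear growth is needed only towards those points from which one can escape at a positive average speed (Theorem \ref{thm:hom}).

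We also determine exactly which integrability of the time $W$ needed to connect nearby points guarantees each conclusion (Theorems \ref{thm:int} and \ref{thm:opt}). The answer is
\[
\int_0^\infty\bP[W>t]^{1/m}\,dt<\infty ,
\]
with $m=n$ for the uniform convergence and $m=n-1$ for \eqref{eq:weak}. In the plane, the second condition is $\bE W<\infty$. Every tail which violates it dominates, up to constants, that of a medium in which $u^\eps$ almost surely has no weak limit. Finally, independence cannot replace the growth conditions (Theorem \ref{thm:iid}).

The closest earlier results come from first-passage percolation. The stationary shape theorem under the condition $L^{n,1}$ is due to Boivin \cite{Bo}. It was extended to general semimetrics by Bj\"orklund \cite{Bj}, who also discusses its sharpness, and to the continuum by Ziesche \cite{Zie}. The case $m=n$ above is the counterpart of these theorems. To our knowledge, the equivalence and the threshold $L^{n-1,1}$ are new. We gain one dimension by applying a Sobolev inequality on well-chosen hypersurfaces, an idea used by Bella and Sch\"affner \cite{BS} for degenerate elliptic equations. For independent weights, weak shape theorems without moments were proved by Cox and Durrett \cite{CD} and by Cerf and Th\'eret \cite{CT}. Chemical distances in percolation clusters are studied in \cite{AP,GM,DRS}. Our main counterexample borrows the fast channels of H\"aggstr\"om and Meester \cite{HM} and the oscillation between scales used by Ziliotto \cite{Zil} for nonconvex Hamiltonians.

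Among other non-coercive problems, we mention the $G$-equation, for which Cardaliaguet and Souganidis \cite{CS} replaced integrability by a reachability estimate. Bazaes, Mielke and Mukherjee \cite{BMM} prove convergence in mean for viscous equations on continuum percolation clusters, assuming exponential bounds on the intrinsic distance. Fischer and Ingmanns \cite{FI} treat forced mean curvature flow through sparse obstacles with a finite range of dependence.

\subsection*{The organization of the paper}
The results are stated in Section 2 and illustrated in Section 3. Section 4 contains the estimates on the travel time, and Section 5 identifies its limit. The effective Hamiltonian is constructed in Section 6, and the convergence theorems are proved in Section 7. The counterexamples occupy Section 8.

\subsection*{Notations}
$B_r(x)$ is the Euclidean ball and $B_r=B_r(0)$. We write $x=(x_1,x')$ and $\ell(x)=x_1+\dots+x_n$. The distance in the maximum norm is $\dist_\infty$, and $Q_z=z+[-\frac12,\frac12]^n$ is the cell of $z\in\Z^n$. Constants $c,C$ are deterministic and may change from line to line. The symbols $O(\cdot)$ and $o(\cdot)$ may depend on $\omega$, which is often omitted.

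\section{Assumptions and Main Results}

\subsection*{The general random setting}
Let $(\tau_z)_{z\in\R^n}$ be a jointly measurable, measure preserving, ergodic action on a complete probability space $(\Omega,\cF,\bP)$. Suprema and infima over jointly measurable random sets are then measurable, by the projection theorem. The \emph{realization} of an event $\cA$ is the set $\cA(\omega)=\{x:\tau_x\omega\in\cA\}$.

\subsection*{The assumptions}
Throughout the paper $a$ is jointly measurable, and
\begin{enumerate}
\item[(A1)] $a(y,\tau_z\omega)=a(y+z,\omega)$ for all $y,z,\omega$;
\item[(A2)] $a$ is bounded, and each $a(\cdot,\omega)$ is $L$-Lipschitz.
\end{enumerate}
A \emph{stationary component} is the realization $U$ of an event $\cU$ of positive probability, such that $U$ is a.s.\ a connected component of $\{a\ne0\}$. It is unbounded, and the sign of $a$ on it is deterministic. For statements on the whole space we assume that
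\begin{enumerate}
\item[(S1)] there is an at most countable family $(U_i)_{i\in I}$ of disjoint stationary components such that, a.s., every other component of $\{a\neq0\}$ is bounded.
\end{enumerate}
This is hypothesis (S1) of \cite{CST}, imposed on the unbounded components only, since a bounded set cannot be stationary. We put $\cU_0=\Omega\setminus\bigcup_{i\in I}\cU_i$, $U_0=\cU_0(\omega)$, $I_0=I\cup\{0\}$, $\theta_i=\bP[\cU_i]$ and $\bu_0=u_0$.

A \emph{trajectory} is a Lipschitz curve with $|\dot\gamma|\le|a(\gamma)|$ a.e. The \emph{travel time} $d(x,y)\in[0,\infty]$ is the least duration of a trajectory from $x$ to $y$. For a stationary component $U$, set
\[
F^\delta=\{x\in U:|a(x)|\ge\delta\},\qquad T_r(y)=\inf\{d(y,z):|z-y|\ge r\}.
\]
The two growth conditions on $U$ are the following. Each is required for a.e.\ $\omega\in\cU$, as $r\to\infty$.
\begin{enumerate}
\item[(G)] For every $\delta>0$, \ $\sup\{d(0,y):y\in F^\delta,\ |y|\le r\}=O(r)$.
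\item[(E)] $T_r(0)=O(r)$ and, for every $K\geq1$, \ $\sup\{d(0,y):y\in U,\ |y|\le r,\ T_r(y)\le Kr\}=O(r)$.
\end{enumerate}
The implied constants are random and need not be integrable. Condition (G) implies (E), by Lemma \ref{lem:GE}.

To formulate local conditions, let $\delta$ be so small that $\bP[0\in F^\delta]>0$. Let $\Pi_\delta(x)$ be the set of points of $F^\delta$ nearest to $x$. The \emph{local connection time} is the finite random variable
\[
W_\delta=\sup\Big\{d(y,z):y,z\in\bigcup_{x\in[-1,1]^n}\Pi_\delta(x)\Big\}.
\]
For $X\ge0$, we write $X\in L^{m,1}$ if $\int_0^\infty\bP[X>t]^{1/m}dt<\infty$. Thus $L^{1,1}=L^1$, and $L^s\subset L^{m,1}\subset L^m$ for $s>m$.

The remaining hypotheses of \cite{CST} appear only in our negative results:
\begin{enumerate}
\item[(A3)] each $a(\cdot,\omega)$ takes both signs;
\item[(S2)] there is $\delta_0>0$ such that $U^\delta=U\cap\{|a|>\delta\}$ is connected for every component $U$ of $\{a\ne0\}$ and every $\delta<\delta_0$;
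\item[(S3)] a.s., for every unbounded component $U$, the successive intervals $[s_j,t_j]$ which form the set $\{t\ge0:ty\notin U^\delta\}$ are bounded and satisfy $s_j/t_j\to1$, uniformly in $|y|=1$ and $\delta<\delta_0$.
\end{enumerate}

\subsection*{The main results}

\begin{theorem}[The effective Hamiltonian]\label{thm:H}
Let $U$ be a stationary component which satisfies {\rm(E)}. There is a deterministic $\bH$, with the sign of $a$ on $U$, such that $|\bH|$ is a norm and, a.s.\ for all $p\in\R^n$,
\[
|\bH(p)|=\min_w\ \esssup_{y\in U}\ |a(y)|\,|p+Dw(y)| .
\]
The minimum is over all locally Lipschitz $w:U\to\R$ with $\liminf_{y\in U,\,|y|\to\infty}w(y)/|y|\ge0$.
\end{theorem}

\begin{theorem}[Homogenization]\label{thm:hom}
Assume {\rm(S1)}, and that each $U_i$, $i\in I$, satisfies {\rm(E)}. Let $\bu_i$ solve \eqref{eq:eff} with the Hamiltonian of Theorem \ref{thm:H}. Then a.s., for all uniformly continuous $u_0$ and all $R,T>0$,
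\begin{equation}\label{eq:strong}
\lim_{\eps\to0}\int_{B_R}\sup_{0\le t\le T}\Big|u^\eps(x,t)-\sum_{i\in I_0}{\bf1}_{\eps U_i}(x)\,\bu_i(x,t)\Big|\,dx=0,
\end{equation}
and \eqref{eq:weak} holds in $L^\infty(B_R\times(0,T))$. Moreover, for $i\in I$ and uniformly on $(\eps U_i\cap B_R)\times[0,T]$, we have $u^\eps\ge\bu_i-o(1)$ if $a>0$ on $U_i$, and $u^\eps\le\bu_i+o(1)$ if $a<0$ on $U_i$.
\end{theorem}

Let $\bH$ be deterministic, continuous and positively $1$-homogeneous. We say that $U$ \emph{homogenizes uniformly} to $\bH$ if a.s., for all uniformly continuous $u_0$ and all $\delta,R,T>0$,
\[
\lim_{\eps\to0}\ \sup_{(\eps F^\delta\cap B_R)\times[0,T]}|u^\eps-\bu|=0,
\]
where $\bu$ solves \eqref{eq:eff} with Hamiltonian $\bH$. We call $\bH$ \emph{nondegenerate} if, for $p\neq0$, $\bH(p)$ is nonzero and has the sign of $a$ on $U$.

\begin{theorem}[Uniform convergence]\label{thm:iff}
A stationary component homogenizes uniformly to a nondegenerate Hamiltonian if and only if it satisfies {\rm(G)}. The Hamiltonian is then that of Theorem \ref{thm:H}.
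\end{theorem}

\begin{theorem}[Integrability]\label{thm:int}
Let $U$ be a stationary component. If $W_\delta\in L^{n-1,1}$ for all small $\delta$, then {\rm(E)} holds. If $W_\delta\in L^{n,1}$ for all small $\delta$, then {\rm(G)} holds.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:opt}
Let $m\in\{n-1,n\}$, and let $X\ge0$ be any finite random variable with $X\notin L^{m,1}$. There is a medium satisfying {\rm(A1)--(A3)} and {\rm(S1)--(S3)}, whose only unbounded component is $U=\{a>0\}$, such that
\begin{equation}\label{eq:tail}
\bP[W_\delta>C_\delta t]\le C\,\bP[X>t]\qquad\text{for all }t\ge1,\ \delta\in(0,1),
\end{equation}
and such that the following holds a.s.\ for $u_0(x)=-x_1$.
\begin{enumerate}[(i)]
\item If $m=n-1$, then $u^\eps$ has no weak-$\star$ limit in $L^\infty(B_1\times(0,1))$ as $\eps\to0$.
\item If $m=n$ and $\delta\in(0,1)$, then there is no continuous function to which $u^\eps(\cdot,1)$ converges uniformly on $\eps F^\delta\cap B_{3\sqrt n}$.
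\end{enumerate}
\end{theorem}

Taking $X\in L^{n-1,1}\setminus L^{n,1}$ in (ii), we see that (E) is strictly weaker than (G). We do not claim that (E) is necessary for \eqref{eq:strong} in each individual medium.

\begin{theorem}[Independent cells]\label{thm:iid}
There is a planar medium satisfying {\rm(A1)--(A3)} and {\rm(S1)--(S3)} with the following properties. The velocity is a local function of i.i.d.\ variables on a uniformly shifted copy of $\Z^2$. Both $U=\{a>0\}$ and $\{a<0\}$ are connected. For $u_0=\ell$, there is no constant $\bar c$ such that
\begin{equation}\label{eq:iid}
\int_{B_1\cap\eps U}|u^\eps(x,1)-\ell(x)+\bar c|\,dx\to0\quad\text{in probability}.
\end{equation}
In particular, $U$ does not homogenize uniformly to any Hamiltonian.
\end{theorem}

\subsection*{Some preliminary results}
We use three ergodic theorems; see \cite{Kr} and \cite[Chapter 7]{JKO}. First, if $(X_{j,k})_{0\le j<k}$ is a nonnegative, integrable, stationary subadditive array, then $X_{0,k}/k$ converges a.s.\ (Kingman). Second, if $Y\in L^1$, then the averages of $Y(\tau_z\omega)$ over $z\in\Z^n\cap[-N,N]^n$ converge a.s.\ to a finite limit (Wiener). Third, for every event $\cA$, a.s.,
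\begin{equation}\label{eq:erg}
{\bf1}_{\eps\cA(\omega)}\stackrel{*}{\rightharpoonup}\bP[\cA]\quad\text{in }L^\infty(\R^n).
\end{equation}
Applying \eqref{eq:erg} on finitely many small balls which cover $B_1$, we find that, if $\bP[\cA]>0$, then a.s.
\begin{equation}\label{eq:dense}
\sup_{x\in B_r}\dist(x,\cA(\omega))=o(r).
\end{equation}

\section{Examples of Environments Satisfying (G)}

In both examples we assume, besides (A1) and (A2), that $|a|\ge\psi(\dist(\cdot,\{a=0\}))$ on $\{a\neq0\}$, for some nondecreasing $\psi:(0,\infty)\to(0,\infty)$. Note that the points of $F^\delta$ are at distance at least $\delta/L$ from $\{a=0\}$.

We shall use the following observation here and in Section 8. If $S$ is a union of cells or of faces of cells, then
\begin{equation}\label{eq:star}
\min\{\dist_\infty(\cdot,S),\tfrac12\}\ \text{ does not decrease along the segment from $x\in Q_z$ to $z$.}
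\end{equation}
Indeed, a cell or face is a product of sets $J_i$, each a point or an interval with endpoints in $\Z+\frac12$, and $\min\{\dist(x_i,J_i),\frac12\}$ does not decrease as $x_i$ moves to $z_i$.

\begin{example}[Site percolation]
Colour the cells of a uniformly shifted lattice independently, white with probability $p\in(0,1)$ and black otherwise. Let $\{a>0\}$ and $\{a<0\}$ be the interiors of the white and black regions. Their components correspond to the nearest-neighbour clusters.

For $p>p_c$ there is a unique infinite white cluster. By \cite[Theorem 1.3 and Section 2.1]{DRS}, there are $c,C,\Delta>0$ such that, with probability at least $1-C\exp(-c(\log R)^{1+\Delta})$, any two of its sites in $[-R,R]^n$ are joined by a white path of at most $CR$ steps. On such a path $a\ge\psi(1/2)$. By \eqref{eq:star}, each point of $F^\delta$ is within time $C_\delta$ of the centre of its cell. The Borel--Cantelli lemma gives (G). The same applies to the black cells. Hence Theorems \ref{thm:hom} and \ref{thm:iff} apply whenever $p,1-p\ne p_c$, including when both colours percolate.
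\end{example}

\begin{example}[Obstacles of arbitrary size]
Let $\{a\le0\}$ be a union of closed balls at mutual distances at least $1$, and let $s=\min\{\delta/L,1/3\}$. Join $x,y\in F^\delta$ by a segment, and replace each chord of an $s$-enlarged ball by a shortest arc on its boundary. This gives $d(x,y)\le\pi|x-y|/(2\psi(s))$. Thus (G) holds with no condition on the radii or on the correlations.
\end{example}

\section{The Metric Problem}

\subsection*{The travel time}
By Gronwall's inequality, $|a|$ changes by at most a factor $e^{Lt}$ along a trajectory of duration $t$. So a trajectory is either constant at a zero of $a$, or stays in one component. By the Arzel\`a--Ascoli theorem, finite travel times are attained, and the reachable sets $R_t(x)=\{y:d(x,y)\le t\}$ are compact.

On a component $U$, $d$ is a finite, locally Lipschitz metric, with $|x-y|\le\|a\|_\infty d(x,y)$ and $|a||D_yd(x,y)|\le1$ a.e. Since $a$ is continuous, integration along trajectories shows that, for locally Lipschitz $\phi$,
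\begin{equation}\label{eq:max}
|a||D\phi|\le\lambda\ \text{ a.e.\ in }U\quad\Longrightarrow\quad\phi(y)-\phi(x)\le\lambda\,d(x,y)\ \text{ for }x,y\in U.
\end{equation}
Thus $d(x,\cdot)$ is the maximal subsolution of the metric problem. The set $F^\delta$ is closed, so $d(x,\cdot)$ is bounded on its bounded subsets.

We record the control formula for \eqref{eq:HJ}; compare \cite{CLS}.

\begin{lemma}\label{lem:rep}
The value $u^\eps(x,t)$ is the minimum of $u_0$ on $\eps R_{t/\eps}(x/\eps)$ if $a(x/\eps)\ge0$, and the maximum if $a(x/\eps)\le0$.
\end{lemma}

\begin{proof}
Let $\eps=1$, and let $v^+,v^-$ be the solutions with velocities $\max(a,0)$ and $\min(a,0)$. By the control formula for convex and concave Hamiltonians \cite[Chapter III]{BCD}, $v^+$ is the stated minimum on $\{a\ge0\}$ and equals $u_0$ on $\{a\le0\}$. The symmetric statement holds for $v^-$. The function $u=v^++v^--u_0$ is uniformly continuous for bounded times, and solves the equation in the open sets $\{\pm a>0\}$. If $a(x)=0$, then $u(x,\cdot)$ is constant. A test function touching $u$ at $(x,t)$ then has zero time derivative, so the equation holds there too. We conclude by uniqueness.
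\end{proof}

\subsection*{The growth conditions}
Fix a stationary component $U$. On $\cU$ define
\begin{gather*}
\Theta_\delta=\sup_{y\in F^\delta}\frac{d(0,y)}{1+|y|},\qquad \kappa=\sup_{r\ge1}\frac{T_r(0)}r,\\
M_K=\sup\Big\{\frac{d(0,y)}r:\ r\ge1,\ y\in U,\ |y|\le r,\ T_r(y)\le Kr\Big\}.
\end{gather*}
Condition (G) says that every $\Theta_\delta$ is a.s.\ finite on $\cU$.

\begin{lemma}\label{lem:GE}
Condition {\rm(G)} implies {\rm(E)}. Under {\rm(E)}, $\kappa$ and all the $M_K$ are a.s.\ finite on $\cU$.
\end{lemma}

\begin{proof}
Let $y\in U$, $|y|\le r$ and $T_r(y)\le Kr$. A fastest trajectory from $y$ to $\partial B_r(y)$ has average speed at least $1/K$, so it meets $F^{1/K}$. Hence
\[
d(0,y)\le Kr+\sup\{d(0,z):z\in F^{1/K},\ |z|\le2r\}.
\]
The right side is bounded for bounded $r$, which gives the second claim. Under (G) it is $O(r)$. Finally, for small $\delta$ and large $r$, the set $F^\delta$ meets $B_{2r}\setminus B_r$ by \eqref{eq:dense}. So (G) also gives $T_r(0)=O(r)$.
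\end{proof}

\subsection*{From integrability to growth}
We denote by $(\phi)_P$ the average of $\phi$ over a finite set $P$.

\begin{lemma}\label{lem:sob}
Let $P\subset\Z^m$ be a discrete cube. Let $\phi,w:P\to[0,\infty)$ satisfy $|\phi(z)-\phi(\tilde z)|\le w(z)$ whenever $|z-\tilde z|_\infty\le1$. Then, with $C=C(m)$,
\begin{gather}
|\phi(y)-(\phi)_P|\le C\sum_{z\in P}\frac{w(z)}{(1+|z-y|)^{m-1}}\qquad\text{for }y\in P,\label{eq:riesz}\\
\max_P(\phi+w)\le(\phi)_P+C\int_0^\infty\#\{z\in P:w(z)>t\}^{1/m}\,dt.\label{eq:sob}
\end{gather}
\end{lemma}

\begin{proof}
On a unit lattice cube with vertex $z$, the multilinear interpolation of $\phi$ has gradient at most $Cw(z)$. The potential estimate for convex domains \cite[Lemma 7.16]{GT} therefore gives \eqref{eq:riesz} with the integral mean of the interpolation in place of $(\phi)_P$. Averaging this inequality over $y\in P$ shows that the two means differ by at most $C(\#P)^{(1-m)/m}\sum_Pw$. This is bounded by the right side of \eqref{eq:riesz}, which follows.

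For finite $A\subset\Z^m$ we have $\sum_{z\in A}(1+|z-y|)^{1-m}\le C(\#A)^{1/m}$, since the sum is largest when $A$ consists of the points nearest to $y$. Insert $w=\int_0^\infty{\bf1}_{\{w>t\}}dt$ in \eqref{eq:riesz}. As $\max_Pw$ is at most the integral in \eqref{eq:sob}, this proves \eqref{eq:sob}.
\end{proof}

Let $P_N=\Z^n\cap[-N,N]^n$.

\begin{lemma}\label{lem:lor}
Let $W\in L^{m,1}$, and let $q_N(t)$ be the proportion of $z\in P_N$ with $W(\tau_z\omega)>t$. Then $\sup_N\int_0^\infty q_N(t)^{1/m}dt<\infty$ a.s.
\end{lemma}

\begin{proof}
Let $q(t)=\bP[W>t]$. Almost surely, $q_N=0$ wherever $q=0$. Elsewhere we have $q_N^{1/m}\le q^{1/m}+q_Nq^{1/m-1}$. Put $\Phi(s)=\int_0^sq^{1/m-1}{\bf1}_{\{q>0\}}dt$. Then
\[
\int_0^\infty q_N^{1/m}dt\le\int_0^\infty q^{1/m}dt+\frac1{\#P_N}\sum_{z\in P_N}\Phi(W(\tau_z\omega)).
\]
Since $\bE\Phi(W)=\int_0^\infty q^{1/m}dt<\infty$, Wiener's theorem applies.
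\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Fix a small $\delta$ and a typical $\omega\in\cU$. For $z\in\Z^n$ choose $\pi(z)\in\Pi_\delta(z)$, and set
\[
\phi(z)=d(0,\pi(z)),\qquad w(z)=W_\delta(\tau_z\omega).
\]
These functions satisfy the hypothesis of Lemma \ref{lem:sob}. Since $\Pi_\delta(x)=\{x\}$ on $F^\delta$,
\begin{equation}\label{eq:cell}
d(0,x)\le\phi(z)+w(z)\qquad\text{for }x\in F^\delta\cap Q_z.
\end{equation}
In both cases $W_\delta\in L^1$, so $\sum_{P_N}w=O(N^n)$. Apply \eqref{eq:riesz} with $y=0$ and sum over dyadic shells. This gives
\begin{equation}\label{eq:mean}
(\phi)_{P_N}=O(N).
\end{equation}
If $W_\delta\in L^{n,1}$, then \eqref{eq:sob}, \eqref{eq:mean} and Lemma \ref{lem:lor} give $\max_{P_N}(\phi+w)=O(N)$. By \eqref{eq:cell}, (G) holds.

Assume now that $W_\delta\in L^{n-1,1}$ for all small $\delta$. By \eqref{eq:erg}, for large $N$ at least $cN^n$ of the cells $Q_z$ with $N/2\le|z|_\infty\le N$ meet $F^\delta$. By \eqref{eq:mean}, one of them has $\phi(z)+w(z)=O(N)$. Hence $T_r(0)=O(r)$.

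Given $K$, take $\delta\le1/(2\sqrt nK)$. Let $y\in U$, $|y|\le r$ and $T_r(y)\le Kr$, and put $N=\lceil2r\rceil$. Let $\gamma$ be a fastest trajectory from $y$ to $\partial B_r(y)$. Some coordinate, say the $j$-th, changes by at least $r/\sqrt n$ along $\gamma$. The part of $\gamma$ outside $F^\delta$ has length at most $\delta Kr\le r/(2\sqrt n)$. So the projection of $\gamma\cap F^\delta$ on the $j$-th axis has measure at least $r/(2\sqrt n)$.

Consider the slices $P_N^k=\{z\in P_N:z_j=k\}$. For at least $r/(2\sqrt n)$ values of $k$, the set $\gamma\cap F^\delta$ meets a cell $Q_z$ with $z\in P_N^k$. For each of these values, \eqref{eq:cell} gives $d(0,y)\le Kr+\max_{P_N^k}(\phi+w)$. We average over them, apply \eqref{eq:sob} in dimension $n-1$, and use the concavity of $s\mapsto s^{1/(n-1)}$:
\begin{align*}
d(0,y)&\le Kr+\frac C{2N+1}\sum_{k=-N}^N\Big((\phi)_{P_N^k}+\int_0^\infty\#\{z\in P_N^k:w(z)>t\}^{\frac1{n-1}}dt\Big)\\
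&\le Kr+C(\phi)_{P_N}+CN\int_0^\infty q_N(t)^{\frac1{n-1}}dt.
\end{align*}
The last expression does not depend on $y$. It is $O(r)$ by \eqref{eq:mean} and Lemma \ref{lem:lor}. This proves (E).
\end{proof}

\begin{remark}
The proof is unchanged if $W_\delta$ is defined by projecting on any closed stationary set between $F^\delta$ and $U$. If $a>0$ everywhere, we may take this set to be $\R^n$. So $\max_{[-1,1]^n}1/a\in L^{n-1,1}$ implies (E), even if $\inf a=0$.
\end{remark}

\section{The Homogenization of the Metric Problem}

In this section $U$ is a stationary component satisfying (E). Call an event $\cV\subset\cU$ \emph{good} if $\bP[\cV]>0$ and there is a constant $M>0$ such that, a.s.,
\begin{equation}\label{eq:good}
d(x,y)\le M(1+|x-y|)\qquad\text{for all }x,y\in V:=\cV(\omega).
\end{equation}
The event $\cU\cap\{\kappa\le K,\ M_K\le M\}$ satisfies \eqref{eq:good}: use $\kappa$ at $y$ and $M_K$ at $x$, with $r=1+|x-y|$. Choosing first $K$ and then $M$ large, we obtain good events with $\bP[\cU\setminus\cV]$ arbitrarily small.

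\begin{theorem}[Averaging of the travel time]\label{thm:metric}
There is a deterministic norm $\mu$ such that, a.s.,
\begin{equation}\label{eq:lower}
\sup_{x,y\in U\cap B_r}\big(\mu(y-x)-d(x,y)\big)=o(r).
\end{equation}
If $Z$ is the realization of a good event, or if {\rm(G)} holds and $Z=F^\delta$, then a.s.
\begin{equation}\label{eq:two}
\sup_{x,y\in Z\cap B_r}|d(x,y)-\mu(y-x)|=o(r).
\end{equation}
\end{theorem}

We first treat a single good event.

\begin{lemma}\label{lem:good}
For each good event $\cV$ there is a deterministic norm $\mu\le M|\cdot|$ for which \eqref{eq:two} holds a.s.\ with $Z=V$.
\end{lemma}

\begin{proof}
We extend $d$ to $\R^n$ by allowing jumps of cost $J(x,y)=M(1+|x-y|)$:
\[
D(x,y)=\min\Big\{J(x,y),\ \inf_{\tilde x,\tilde y\in V}\big(J(x,\tilde x)+d(\tilde x,\tilde y)+J(\tilde y,y)\big)\Big\}.
\]
The function $D$ is stationary and symmetric. It satisfies the triangle inequality, because two consecutive jumps cost more than a single one, and a jump between points of $V$ costs at least their travel time. Moreover $c|x-y|\le D\le J$, and $d\le D\le d+2M$ on $V\times V$. In particular,
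\begin{equation}\label{eq:Dlip}
|D(x,y)-D(\tilde x,\tilde y)|\le M(2+|x-\tilde x|+|y-\tilde y|).
\end{equation}

The rest of the argument is the usual one; see \cite{AS}. By Kingman's theorem, $D(0,kv)/k$ converges a.s.\ for each $v\in\Q^n$. By \eqref{eq:Dlip}, the limit is invariant under all translations, so it is a constant $\mu(v)$. Again by \eqref{eq:Dlip}, $\mu$ extends to a positively homogeneous $M$-Lipschitz function, and $D(0,y)=\mu(y)+o(|y|)$ a.s. By Egorov's theorem, this convergence is uniform on an event $\cA$ of positive probability. By \eqref{eq:dense}, each $x\in B_r$ is within $o(r)$ of $\cA(\omega)$. Hence
\[
\sup_{x,y\in B_r}|D(x,y)-\mu(y-x)|=o(r).
\]
The symmetry, the triangle inequality and the lower bound of $D$ now pass to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
\emph{Step 1.} We prove \eqref{eq:lower} for the norm $\mu$ of an arbitrary good event $\cV$. Fix an integer $K\ge1$ and a rational $\eta\in(0,1)$. Choose $M'$, independent of $\eta$, so that $\cV'=\cV\cap\{M_K\le M'\}$ has positive probability.

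Let $x,y\in U\cap B_r$ and $t=d(x,y)$. We may assume that $t\le\mu(y-x)\le2Mr$. A fastest trajectory from $x$ to $y$ then stays in $B_{Cr}$. Put $\rho=\eta r$. For large $r$ we have $\rho\ge1$, and every point of $B_{Cr}$ is within distance $\rho$ of $\cV'(\omega)$.

Let $y_0=x$, and let $y_{i+1}$ be the first point of the trajectory after $y_i$ at distance $\rho$ from $y_i$. The sequence ends at a point $y_N$ with $|y-y_N|<\rho$. Call $i<N$ \emph{fast} if the passage from $y_i$ to $y_{i+1}$ takes time at most $K\rho$. In that case $T_\rho(y_i)\le K\rho$. At most $t/(K\rho)$ indices are not fast.

If no index is fast, then $\mu(y-x)\le M(t/K+\rho)$. Otherwise, let $i\le j$ be the first and the last fast index. Then
\[
|x-y_i|+|y_j-y|\le t/K+2\rho .
\]
Choose $\tilde x,\tilde y\in\cV'(\omega)$ within distance $\rho$ of $y_i$ and $y_j$ respectively. By the definition of $M_K$, both $d(\tilde x,y_i)$ and $d(\tilde y,y_j)$ are at most $M'\rho$. So $d(\tilde x,\tilde y)\le t+2M'\rho$, and Lemma \ref{lem:good} yields
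\[
\mu(y-x)\le\mu(\tilde y-\tilde x)+M(t/K+4\rho)\le t+2M'\rho+M(t/K+4\rho)+o(r).
\]
In both cases, uniformly in $x$ and $y$,
\[
\mu(y-x)-d(x,y)\le\big(2M^2/K+(2M'+4M)\eta+o(1)\big)\,r.
\]
Let $r\to\infty$, then $\eta\to0$, and finally $K\to\infty$.

\emph{Step 2.} Let $\tilde\mu$ be the norm of another good event. Apply \eqref{eq:lower} to points of its realization within $o(r)$ of $0$ and of $rv$. This gives $\mu(v)\le\tilde\mu(v)$. By symmetry, $\mu=\tilde\mu$.

\emph{Step 3.} Assume (G). Choose $M''$ so that $\cV\cap\{\Theta_\delta\le M''\}$ has positive probability. Each $x\in F^\delta\cap B_r$ is within $o(r)$ of a point $\tilde x$ in the realization of this event, and then $d(\tilde x,x)\le M''(1+|x-\tilde x|)=o(r)$. So \eqref{eq:two} extends from $V$ to $F^\delta$.
\end{proof}

\section{The Effective Hamiltonian}

Replacing $(a,u_0)$ by $(-a,-u_0)$ changes $u^\eps$ into $-u^\eps$ and leaves $d$ unchanged. When dealing with one component we therefore assume that $a>0$ on it. Under (E), we define
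\[
\cK=\{v:\mu(v)\le1\},\qquad\bH(p)=\max_{v\in\cK}p\cdot v .
\]
This is the norm dual to $\mu$. By the Hopf--Lax formula, the solution of \eqref{eq:eff} is
\begin{equation}\label{eq:HL}
\bu(x,t)=\min_{x+t\cK}u_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Fix a good event and a point $x$ of its realization $V$. Suppose that $w$ is admissible and $a|p+Dw|\le\lambda$ a.e.\ in $U$. By \eqref{eq:max},
\[
p\cdot(y-x)+w(y)-w(x)\le\lambda\,d(x,y)\qquad\text{for }y\in U.
\]
For $v\neq0$, take $y\in V$ with $y=rv+o(r)$, divide by $r$, and use \eqref{eq:two}. We find $p\cdot v\le\lambda\mu(v)$. Hence $\bH(p)\le\lambda$.

Conversely, $w(y)=\bH(p)d(x,y)-p\cdot y$ satisfies $a|p+Dw|\le\bH(p)$ a.e. It is admissible, because \eqref{eq:lower} gives $w(y)\ge\bH(p)\mu(y)-p\cdot y-o(|y|)\ge-o(|y|)$.
\end{proof}

\section{The Proof of Homogenization}

\begin{lemma}\label{lem:conv}
Let $a>0$ on $U$ and assume {\rm(E)}. Let $Z$ be as in Theorem \ref{thm:metric}, with $\bP[0\in Z]>0$. Then a.s., for all $u_0$, $R$ and $T$, and uniformly for $x\in B_R$ and $t\in[0,T]$,
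\[
u^\eps(x,t)\ge\bu(x,t)-o(1)\ \text{ if }x\in\eps U,\qquad u^\eps(x,t)\le\bu(x,t)+o(1)\ \text{ if }x\in\eps Z.
\]
\end{lemma}

\begin{proof}
For $x\in\eps U\cap B_R$ and $t\le T$, \eqref{eq:lower} gives $\eps R_{t/\eps}(x/\eps)\subset x+(t+o(1))\cK$. The first inequality follows from Lemma \ref{lem:rep} and \eqref{eq:HL}.

Let $x\in\eps Z\cap B_R$, $y\in x+t\cK$ and $\eta>0$. If $t\le\eta$, put $\tilde y=x$. Otherwise use \eqref{eq:dense} to choose $\tilde y\in\eps Z$ within $o(1)$ of $x+(1-\eta/t)(y-x)$. Then \eqref{eq:two} gives $\eps\,d(x/\eps,\tilde y/\eps)\le t-\eta+o(1)\le t$ for small $\eps$. In both cases $u^\eps(x,t)\le u_0(\tilde y)$ and $|\tilde y-y|\le C\eta+o(1)$. Minimize over $y$, and let $\eps\to0$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
The one-sided bounds are contained in Lemma \ref{lem:conv}. Fix a rational $\eta>0$. On $\cU_0$ the diameter $b$ of $\bigcup_tR_t(0)$ is a.s.\ finite. So there are a constant $b_0$ and good events $\cV_i\subset\cU_i$, for finitely many $i\in I$, such that
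\[
\cA=\big(\cU_0\cap\{b\le b_0\}\big)\cup\bigcup_i\cV_i
\]
has probability at least $1-\eta$. By Lemmas \ref{lem:rep} and \ref{lem:conv}, the integrand in \eqref{eq:strong} tends to zero uniformly on $\eps\cA(\omega)\cap B_R$. It is bounded on $B_R$ independently of $\eps$, and $|B_R\setminus\eps\cA(\omega)|\le\eta|B_R|+o(1)$ by \eqref{eq:erg}. This proves \eqref{eq:strong}.

To obtain \eqref{eq:weak}, enumerate $I_0$ and apply \eqref{eq:erg} to each $\cU_i$ and to the tails $\bigcup_{i>k}\cU_i$. Only countably many events have been used, and none of them depends on $u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
If (G) holds, apply Lemmas \ref{lem:GE} and \ref{lem:conv} with $Z=F^\delta$, along a sequence $\delta\to0$.

Conversely, suppose that $U$ homogenizes uniformly to a nondegenerate $\bH$, so that $\bH(p)\ge c|p|$ for some $c>0$. Take $u_0(x)=|x|$. By comparison, $\bu(x,t)\le(|x|-ct)_+$, and so $\bu(x,1/c)\le0$ for $|x|=1$.

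Fix $\delta\le c/4$ and a typical $\omega\in\cU$. For $y\in F^\delta$, we use the uniform convergence at the point $\eps y$, with $\eps=1/|y|$. By Lemma \ref{lem:rep}, there is $r_0=r_0(\omega,\delta)>0$ such that, if $|y|\ge r_0$, some trajectory of duration at most $|y|/c$ leads from $y$ into $B_{|y|/4}$. Let $y_1$ be its last point in $F^\delta$. After $y_1$ the speed is at most $\delta$. Hence
\[
y_1\in F^\delta,\qquad|y_1|\le\frac{|y|}4+\frac{\delta|y|}c\le\frac{|y|}2,\qquad d(y,y_1)\le\frac{|y|}c .
\]
We repeat this step until we reach $F^\delta\cap B_{r_0}$. Summing the geometric series, we obtain
\[
d(0,y)\le\frac{2|y|}c+\sup_{F^\delta\cap B_{r_0}}d(0,\cdot).
\]
This is (G) for all small $\delta$, and hence for all $\delta$. Linear initial data show that the Hamiltonian is unique.
\end{proof}

\begin{remark}
For symmetric media, nondegeneracy excludes only the case $\bH\equiv0$. Indeed, let $U$ homogenize uniformly to some $\bH$, with $a>0$ on $U$. Linear data give $\bH(p)=\lim_{t\to\infty}t^{-1}\max_{y\in R_t(x)}p\cdot(x-y)$ for $x\in U$, so $\bH$ is convex and nonnegative. Reversing a trajectory from its last point in $F^\delta$ gives $\bH(-p)\ge\bH(p)-\delta|p|$ for small $\delta$. Thus $\bH$ is a seminorm. If the law of $(a,U)$ has the symmetries of the cube, its kernel is $\{0\}$ or $\R^n$.
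\end{remark}

\section{The Failure of Homogenization}

\subsection*{Media with walls}
Let $\Gamma$ be a connected graph with vertex set $\Z^n$, obtained by deleting some nearest-neighbour edges. Let $S$ be the union of the faces $Q_z\cap Q_{\tilde z}$ over the deleted edges $\{z,\tilde z\}$. Given a $1$-Lipschitz function $v:\R^n\to[1,2]$, put
\begin{equation}\label{eq:a}
a=\min\{v,\ 8\dist_\infty(\cdot,S)-1\}.
\end{equation}
Then $a$ is $8$-Lipschitz and takes values in $[-1,2]$. It equals $-1$ on $S$. It equals $v$ wherever $\dist_\infty(\cdot,S)\ge\frac12$, and in particular on the edges of $\Gamma$.

For $0\le\delta<1$, the set $\{a>\delta\}=\{\dist_\infty(\cdot,S)>(1+\delta)/8\}$ is connected, by \eqref{eq:star} and the connectedness of $\Gamma$. Also by \eqref{eq:star}, if $0<\delta<1$, each point with $a\ge\delta$ is within time $\sqrt n/\delta$ of a vertex. The components of $\{a<-\delta\}$ are the $(1-\delta)/8$-neighbourhoods, in the maximum norm, of the components of $S$. So (S2) holds with $\delta_0=1$.

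The neighbourhood of a face is convex, so a ray has a bounded number of gaps per unit length. To check (S3), it is therefore enough to show that the gaps $[s,t]$ are bounded and satisfy $s/t\to1$ as $t\to\infty$, uniformly in the direction and in $\delta$. Below we discard invariant null sets without comment.

\subsection*{The building blocks}
Let $m$ and $X$ be as in Theorem \ref{thm:opt}. We shall surround a small core by many walls with staggered doors. Each wall is cheap to get around, but crossing all of them takes very long. If $m=n$, the core is a trap. If $m=n-1$, it is a fast channel with a dead end, which can speed up the last part of a journey but is of no use for passing through.

Put
\[
g(t)=\bP[X>t]^{1/m},\qquad f(s)=\inf\{t\ge0:g(t)\le s\}\quad(0<s<1).
\]
The function $f$ is finite and nonincreasing, and $f(s)>t$ if and only if $s<g(t)$. Hence $\int_0^1f=\int_0^\infty g=\infty$. We can therefore choose $\rho_k>0$, $k\geq1$, with
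\[
\rho_1\le\tfrac14,\qquad f(\rho_1)\ge2n,\qquad\rho_{k+1}\le\tfrac12\rho_k,\qquad\int_{\rho_{k+1}}^{\rho_k}f\ge12\sqrt n\,k .
\]
One more smallness condition on $\rho_1$, depending only on $n$, is imposed below.

For an integer $N_k$, let $I_k$ be the set of even integers in $[\rho_{k+1}N_k,\rho_kN_k]$, and let $f_{k,i}=\lceil f(i/N_k)\rceil$. Choose the $N_k$ successively, with $N_{k+1}$ a multiple of $4^kN_k$, and so large that
\begin{equation}\label{eq:Nk}
\rho_{k+1}N_k\ge f(\rho_{k+1})+10,\qquad\sum_{i\in I_k}f_{k,i}\ge4\sqrt n\,kN_k .
\end{equation}
The second inequality is possible by the convergence of Riemann sums. Note that $2n\le f_{k,i}\le i$ and $i\geq10$ for $i\in I_k$.

The \emph{core} of level $k$ is $\Sigma_k=\{0\}$ if $m=n$, and $\Sigma_k=[0,N_k]e_1$ if $m=n-1$. Let $\sigma_k=\dist_\infty(\cdot,\Sigma_k)$. The \emph{box} of level $k$ is $\{\sigma_k\le2\rho_kN_k\}$; its sides have length at most $2N_k$.

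For $i\in I_k$ and $b\in\{0,1\}$, consider the edges $\{z,\tilde z\}$ with $\sigma_k(z)=i+b$ and $\sigma_k(\tilde z)=i+b+1$. Their faces make up the surface $\{\sigma_k=i+b+\frac12\}$. Call such an edge a \emph{door} if
\[
\ell(z)\equiv b\,f_{k,i}\pmod{2f_{k,i}} .
\]
If $m=n$, we delete all these edges except the doors, and we set $v=1$. If $m=n-1$, we delete those which are not doors and have $z_1,\tilde z_1\ge1$, and we set
\[
v=1+\big(1-\dist_\infty(\cdot,[2,N_k]e_1)\big)_+ .
\]
In the second case all the walls lie in $\{x_1\ge\frac12\}$, so the block is open at its left end. In both cases the walls and the set $\{v>1\}$ are at distance more than $1$ from the complement of the box.

\begin{lemma}\label{lem:block}
\begin{enumerate}[(i)]
\item The endpoints of a deleted edge with indices $(k,i)$ are joined, inside the box, by a path of at most $4f_{k,i}+1$ remaining edges.
\item Let a trajectory in $\{a>0\}$ lead from $\{\sigma_k<1\}$ to the boundary of the box. If $m=n-1$, assume that it stays in $\{x_1>\frac12\}$. Then its duration is at least $2kN_k$.
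\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $e$ be a coordinate vector orthogonal to the deleted edge $\{z,\tilde z\}$. The line $z+\Z e$ has at least $2i+1>2f_{k,i}$ consecutive points in $\{\sigma_k\le i+b\}$. So, for one of them, $\{z+se,\tilde z+se\}$ is a door and $|s|\le2f_{k,i}$. Walk from $z$ to this door, cross it, and walk back to $\tilde z$. On each of the two walks $\sigma_k$ is constant, so their edges have not been deleted.

(ii) Fix $i\in I_k$. Consider the first visit to $\{\sigma_k=i+\frac32\}$ and the last earlier visit to $\{\sigma_k=i+\frac12\}$. The trajectory avoids $S$, so both visits occur on faces of doors. Since $|\ell-\ell(z)|\le n/2$ on $Q_z$, the values of $\ell$ at the two points differ by at least $f_{k,i}-n\ge f_{k,i}/2$. Between the two visits the speed is at most $1$, so they are separated by a time of at least $f_{k,i}/(2\sqrt n)$. These time intervals are disjoint for different $i$, and \eqref{eq:Nk} gives the claim.
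\end{proof}

\subsection*{The proof of optimality}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
\emph{Step 1: the medium.} Let $\Omega$ be the set of sequences $\Lambda_0\supset\Lambda_1\supset\cdots$, where $\Lambda_0$ is a translate of $\Z^n$ and $\Lambda_k$ is a translate of $4N_k\Z^n$. This is a compact abelian group, and we take for $\bP$ its completed Haar measure. The map $\tau_z$ shifts all the lattices by $-z$. The action is ergodic, because it is by translations along a dense subgroup. Each $\Lambda_k$ is a uniformly distributed translate.

Place a box of level $k$ at each point of $\Lambda_k$. Boxes of the same level are disjoint. The \emph{planes} of level $k$ are the hyperplanes $\{x_1=\lambda_1\}$, $\lambda\in\Lambda_k$. We \emph{keep} a box if it meets no box and no plane of a higher level. The kept boxes are pairwise disjoint. In each of them we delete edges of $\Lambda_0$ and define $v$ as above. Elsewhere we delete nothing and set $v=1$.

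The resulting graph is connected, by Lemma \ref{lem:block}(i). Define $a$ by \eqref{eq:a}. Then (A1), (A2) and (S2) hold, and $a=1$ outside the interiors of the kept boxes. The set $U=\{a>0\}$ is connected and the negative components are bounded, so (S1) holds.

\emph{Step 2: three estimates.} Computing volumes, we find $C=C(n)$ such that, for all $s>0$,
\begin{gather}
\bP[\sigma_k(-\lambda)\le sN_k\text{ for some }\lambda\in\Lambda_k]\le Cs^m,\label{eq:vol}\\
\bP[\R e_1\text{ is within distance $sN_k$ of a box of level }k]\le C(\rho_k+s).\label{eq:axis}
\end{gather}
Let $r_k=2^{-k}N_{k+1}\ge2^kN_k$. Let $\cE_k$ be the event that $B_{r_k}$ meets no box and no plane of level greater than $k$. Then
\begin{equation}\label{eq:Ek}
\bP[\cE_k^c]\le C\sum_{j>k}\big(\rho_j+r_k/N_j\big)\le C2^{-k}.
\end{equation}
So, a.s., $\cE_k$ occurs for all large $k$, and the boxes of level $k$ nearest to the origin are then kept. In particular (A3) holds.

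Let $\cA_k$ be the event that some $\lambda\in\Lambda_k$ satisfies $0<\lambda_1<N_k/40$ and $|\lambda'|<N_k/40$. Its probability $c_n>0$ depends only on $n$. Let $\cZ$ be the event that $\R e_1$ meets no box. By \eqref{eq:axis}, $\bP[\cZ^c]\le C\rho_1$. We take $\rho_1$ so small that $\bP[\cZ^c]\le c_n/10$.

\emph{Step 3: condition {\rm(S3)}.} By \eqref{eq:axis} and the Borel--Cantelli lemma, a.s.\ for all large $k$, the boxes of level $k$ are at distance at least $k^{-2}N_k$ from $\R e_1$. A gap $[s,t]$ along the ray of direction $y$ lies in a single kept box. If its level $k$ is large, then $(t-s)|y'|\le C\rho_kN_k$ and $s|y'|\ge k^{-2}N_k$. Hence $(t-s)/s\le Ck^22^{-k}$. Gaps in boxes of bounded level have bounded length. So $s/t\to1$ as $t\to\infty$, uniformly in $y$ and $\delta$.

\emph{Step 4: the tail of $W_\delta$.} Since $\Lambda_0\subset F^\delta$, the points in the definition of $W_\delta$ lie in a ball $B_C$. Join them to vertices, join the vertices by a lattice path with at most $C$ edges, and replace each deleted edge by its detour. This gives
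\[
W_\delta\le C/\delta+C\max f_{k,i},
\]
where the maximum is over the deleted edges in a fixed ball $B_C$, and is $0$ if there are none.

Choose $C_\delta$ large and let $t\ge1$. If $W_\delta>C_\delta t$, then one of these edges has $f(i/N_k)>t$. For this edge,
\[
\rho_{k+1}\le i/N_k\le\min\{\rho_k,g(t)\},
\]
and $\sigma_k(-\lambda)\le Ci$ for some $\lambda\in\Lambda_k$. By \eqref{eq:vol},
\[
\bP[W_\delta>C_\delta t]\le C\sum_{k:\ \rho_{k+1}\le g(t)}\min\{\rho_k,g(t)\}^m\le Cg(t)^m .
\]
In the last step, the first term is at most $g(t)^m$, and the others have $\rho_k\le g(t)$ and decay geometrically. This proves \eqref{eq:tail}.

\emph{Step 5: the proof of (ii).} Let $m=n$ and $\eps=1/N_k$. Let $\lambda^k$ be a point of $\Lambda_k$ nearest to the origin, so that $|\eps\lambda^k|\le2\sqrt n$. For large $k$ its box is kept, and it contains $R_{N_k}(\lambda^k)$ by Lemma \ref{lem:block}(ii). Hence
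\[
|u^\eps(\eps\lambda^k,1)-u_0(\eps\lambda^k)|\le2\rho_k .
\]
By \eqref{eq:dense}, there are $x^k\in\cZ(\omega)$ with $\eps|x^k-\lambda^k|\to0$. We have $a=1$ on $x^k+\R e_1$, and $a\le1$ everywhere. So $u^\eps(\eps x^k,1)=u_0(\eps x^k)-1$. Since $a(x^k)=a(\lambda^k)=1$, this proves (ii).

\emph{Step 6: the slow scales.} From now on $m=n-1$. Let $h(t,\omega)=-u^1(0,t,\omega)$, so that
\[
u^\eps(x,t,\omega)=-x_1-\eps h(t/\eps,\tau_{x/\eps}\omega).
\]
If $a(0)>0$, then $h(t)=\max\{y_1:y\in R_t(0)\}\in[0,2t]$. Otherwise $-t\le h(t)\le0$. We claim that, for large $k$,
\begin{equation}\label{eq:slow}
h(t)\le t+4N_k\qquad\text{on }\cE_k,\ \text{ for }t\le kN_k .
\end{equation}

On $\cE_k$, a trajectory in $U$ from the origin, of duration $t\le kN_k$, meets only boxes of levels $j\le k$. To each kept box attach the open set $\mathcal O=\{x_1>\frac12,\ \sigma_j<2\rho_jN_j\}$, written in the coordinates of that box. Outside these sets the speed is at most $1$. Consider an excursion in some $\mathcal O$ with both endpoints on $\partial\mathcal O$. In each of the following cases, its gain in $x_1$ is at most its duration.
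\begin{itemize}
\item It ends on $\{x_1=\frac12\}$. Then the gain is not positive.
\item It avoids $\{\sigma_j<1\}$. Then its speed is at most $1$.
\item It visits $\{\sigma_j<1\}$ and ends in $\{x_1>\frac12\}$. Then it lasts at least $2N_j$ by Lemma \ref{lem:block}(ii), while the gain is at most $2N_j$.
\end{itemize}
There are at most two other excursions, one at each end of the trajectory, and each gains at most $2N_k$. This proves \eqref{eq:slow}. Together with \eqref{eq:Ek}, it gives
\begin{equation}\label{eq:Eslow}
\bE h(t)\le(1+o(1))\,t\qquad\text{uniformly for }t\in[kN_k/4,\,kN_k/2],\text{ as }k\to\infty .
\end{equation}

\emph{Step 7: the fast scales.} Let $t\in[N_k/4,N_k/2]$, with $k$ large. On $\cZ$ we have $h(t)\ge t$. On $\cZ\cap\cE_k\cap\cA_k$, the box at the point $\lambda$ given by $\cA_k$ is kept. Move from $0$ to $\lambda_1e_1$ along the axis, and then straight to $\lambda$ inside the plane $\{x_1=\lambda_1\}$.

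We have $a\ge1$ on both segments. For the first this follows from $\cZ$. The second meets no kept box of lower level, by construction, and no box of higher level, by $\cE_k$. It is also at distance at least $\frac12$ from the walls of level $k$. So we reach $\lambda$ within time $N_k/20$. We then follow the core, where the speed is $2$ after the first two units of length. Since $2t\le N_k$, the core is long enough, and
\[
h(t)\ge2(t-N_k/20-2)\ge\tfrac32t .
\]
Consequently, uniformly for $t\in[N_k/4,N_k/2]$,
\begin{equation}\label{eq:Efast}
\frac{\bE h(t)}t\ge1-2\bP[\cZ^c]+\frac12\bP[\cZ\cap\cE_k\cap\cA_k]\ge1+\frac{c_n}4-o(1).
\end{equation}

\emph{Step 8: the proof of (i).} The random variables
\[
Y_\eps=\int_{1/4}^{1/2}\!\!\int_{B_1}(u_0-u^\eps)\,dx\,dt
\]
are uniformly bounded, and $\bE Y_\eps=|B_1|\int_{1/4}^{1/2}\eps\,\bE h(t/\eps)\,dt$. Use \eqref{eq:Eslow} with $\eps=1/(kN_k)$ and \eqref{eq:Efast} with $\eps=1/N_k$. We see that $\bE Y_\eps$ does not converge. So the event that $Y_\eps$ converges has probability less than $1$. This event is invariant, because $Y_\eps(\tau_z\omega)-Y_\eps(\omega)=O(\eps)$ for each $z$. Its probability is therefore $0$, and (i) follows.
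\end{proof}

\subsection*{A medium with independent cells}
The last example uses the tree of coalescing random walks and its dual; see T\'oth and Werner \cite{TW}.

\begin{proof}[Proof of Theorem \ref{thm:iid}]
Each $z\in\Z^2$ keeps exactly one of the edges $\{z,z+e_1\}$ and $\{z,z+e_2\}$, independently and with equal probabilities. This defines $\Gamma$. The set $S$ then joins each point $z+(\frac12,\frac12)$ to its neighbour in the direction $-e_1$ or $-e_2$, again independently.

Use $\ell$ as time and $\xi=x_1-x_2$ as space. The north-east paths of $\Gamma$ are coalescing simple random walks, and so are the south-west paths of $S$. By recurrence, $\Gamma$ and $S$ are a.s.\ connected. Define $a$ by \eqref{eq:a} with $v=1$, and shift the lattice by an independent vector, uniform in $Q_0$. The resulting medium is ergodic and satisfies (A1)--(A3), (S1) and (S2). It has exactly two components.

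We check (S3). Call a vertex $z$ \emph{blocking} if the vertices $y$ with $|y-z|_\infty\le10$ choose $e_1$, and those with $10<|y-z|_\infty\le30$ choose $e_2$. A line passing within distance $2$ of a blocking vertex meets both $\Gamma$ and $S$ within $z+[-30,30]^2$. Indeed, take $z=0$. If the line is at least as steep as the diagonals, use its intersections with $\{x_2=0\}$ and $\{x_2=\frac12\}$. Otherwise use those with $\{x_1=15\}$ and $\{x_1=15+\frac12\}$.

There are $O(r^4)$ segments with lattice endpoints in $B_{2r}$. Along one of length at least $\frac12\log^2r$, we can choose $c\log^2r$ vertices within distance $1$ of it, far from its ends and from each other. They are blocking independently. By the Borel--Cantelli lemma and rounding of endpoints, a.s.\ for large $r$, every segment of length $\log^2r$ in $B_r$ meets both $\{a=1\}$ and $\{a=-1\}$. This gives (S3) for both components.

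Suppose now that \eqref{eq:iid} holds. In the unshifted medium let $\beta(t)=-\min_{R_t(0)}\ell$. Moving the base point within travel time $1$ changes $\beta$ by a bounded amount. Take expectations in \eqref{eq:iid}, use stationarity, and restrict to the event that the shift lies in $[-\frac14,\frac14]^2$. We find that $\beta(t)/t\to\bar c$ in probability. By Donsker's theorem, the probabilities of the following two events are bounded away from zero as $k\to\infty$.

The first event is that the paths of $\Gamma$ from $0$ and from $(-k,-k)$ meet before the level $\ell=k$. Then $d(0,(-k,-k))\le4k$, and so $\beta(4k)\ge2k$. Hence $\bar c\ge\frac12$.

For the second event, take two paths of $S$ starting on $\{\ell=2k\}$ at $\xi=\pm\sqrt k+O(1)$. We require that they stay on their own sides of $\{\xi=0\}$ down to the level $\ell=0$, and that they meet above the level $\ell=-k/4$. Together with the line $\{\ell=2k\}$, they then enclose the origin. A trajectory of duration $k$ from the origin can neither cross $S$ nor reach that line. So $\beta(k)\le k/4$, and $\bar c\le\frac14$. This is a contradiction.

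Finally, for $u_0=\ell$ the solution of \eqref{eq:eff} is $\ell-\bar ct$, with $\bar c=\bH(e_1+e_2)$. Uniform convergence on every $\eps F^\delta$ would imply \eqref{eq:iid}, by \eqref{eq:erg}.
\end{proof}

\end{document}
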